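\documentclass[11pt]{report}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\HH}{\mathbb{H}^d}
\newcommand{\Sph}{\mathbb{S}^d}
\newcommand{\Ostar}{\Omega^*}
\newcommand{\ostar}{\omega^*}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}[chapter]
\newtheorem{fact}[lemma]{Fact}

\begin{document}
\title{An isoperimetric inequality for fundamental tones of free plates in curved spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Among free plates of a given area in the hyperbolic plane, the geodesic disk has the highest fundamental tone. We prove this for every area, every Poisson ratio $0\le\sigma<1$ and every tension $\tau\ge0$, so that the plate with no tension is included. The same theorem holds in hyperbolic space of dimension $d\ge6$, and in dimensions $3$, $4$ and $5$ when $\tau\ge2(1-\sigma)$. On the sphere the answer depends on the tension. Among plates lying in a cap of small diameter $\delta$, caps are maximal when $\tau\ge C\delta^4$ and can fail to be maximal when $\tau\le c\delta^4$.

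These results address a question of Chasman. The proof uses Weinberger's trial functions. Its main step derives the monotonicity needed in that method from the sign of the bending moment of the ball's mode.
\end{abstract}

\chapter{Curved plates and the isoperimetric problem}

An isoperimetric inequality picks out the best shape that can be made from a fixed amount of material. For a vibrating body with an unconstrained edge, one expects the round shape to ring at the highest pitch. Szeg\H o and Weinberger confirmed this for membranes, and Chasman confirmed it for flat plates under tension. The purpose of this paper is to find out what happens to plates when the underlying space is curved.

Curvature introduces a new effect. A flat plate can tilt without bending, and in Chasman's theorem the restoring force for that motion comes from the tension. A curved space carries no nonconstant linear functions, so a tilt always bends the plate. The problem therefore keeps its meaning at zero tension, and there its answer depends on the sign of the curvature.

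\subsection*{Mathematical formulation}
Let $\Omega$ be a region, meaning a bounded connected Lipschitz open set, in the hyperbolic space $\HH$ of curvature $K=-1$ or the sphere $\Sph$ of curvature $K=1$, where $d\ge2$. Fix a tension $\tau\ge0$ and a Poisson ratio $0\le\sigma<1$. The plate has Rayleigh quotient
\begin{equation}\label{RQ}
Q[u]=\frac{\int_\Omega(1-\sigma)|D^2u|^2+\sigma(\Delta u)^2+\tau|Du|^2\,dx}{\int_\Omega u^2\,dx}.
\end{equation}
The gradient, Hessian, Laplacian and volume element are the Riemannian ones. Throughout we write
\[
n=d-1,\qquad \nu=n(1-\sigma),\qquad \beta=1+n\sigma .
\]
By Bochner's formula, the critical points of $Q$ on $H^2(\Omega)$ solve
\begin{equation}\label{maineq}
\Delta\Delta u-(\tau-K\nu)\Delta u=\omega u,
\end{equation}
with natural boundary conditions. The eigenvalues are $0=\omega_0<\omega_1\le\omega_2\le\cdots$, and $\omega_1(\Omega)$ is the \emph{fundamental tone}.

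\subsection*{The problem}
Write $\Ostar$ for a geodesic ball having the volume of $\Omega$. Our main result is the following.

\begin{thm}[Hyperbolic space]\label{thmH}
Let $\Omega\subset\HH$ be a region, and let $0\le\sigma<1$ and $\tau\ge0$. If $d$ is $3$, $4$ or $5$, assume also that $\tau\ge2(1-\sigma)$. Then
\begin{equation}\label{iso}
\omega_1(\Omega)\le\omega_1(\Ostar),
\end{equation}
and equality occurs precisely when $\Omega$ is a geodesic ball.
\end{thm}

Without tension, the method also gives a bound that does not involve the volume at all.

\begin{cor}\label{corH}
If $\tau=0$, then every region in $\HH$, $d\ge2$, satisfies
\[
\omega_1(\Omega)<\frac{2\nu\beta}{2+\beta}.
\]
For $d=2$ and $d\ge6$, small balls show that the constant is best possible. It equals $2/3$ when $d=2$ and $\sigma=0$.
\end{cor}

On the sphere we need some tension.

\begin{thm}[Sphere]\label{thmS}
Let $0<\delta<\pi/2$ with $4\cos^2\delta>\sigma$, and suppose that
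\begin{equation}\label{threshold}
\tau\ge\frac{9(1-\sigma)\sin^4\delta}{\cos^2\delta\,(4\cos^2\delta-\sigma)}.
\end{equation}
Then \eqref{iso} holds for every region $\Omega\subset\Sph$ contained in a cap of radius $\delta/2$. Equality occurs precisely when $\Omega$ is a cap.
\end{thm}

A hypothesis of this kind is necessary, and the power $\delta^4$ is the correct one.

\begin{thm}[Failure on the sphere]\label{thmF}
Given $d$ and $\sigma$, there is a constant $c_0>0$ with the following property. Whenever $0<\delta\le c_0$ and $0\le\tau\le c_0\delta^4$, some spherical shell $\Omega\subset\Sph$ of outer radius $\delta/2$ has $\omega_1(\Omega)>\omega_1(\Ostar)$.
\end{thm}

Two cases are not settled here. The first is that of large regions on the sphere. The second is $\tau<2(1-\sigma)$ in $\mathbb H^3$, $\mathbb H^4$ and $\mathbb H^5$. In the second case we do prove that $\omega_1(\Omega)$ is at most the lowest eigenvalue of $\Ostar$ with angular dependence of order one (Proposition~\ref{compare}). We have not shown that this eigenvalue is the fundamental tone of the ball.

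Chapter~\ref{spectrum} describes the spectrum and the natural boundary conditions. Chapter~\ref{radial} studies the functions that take the place of Bessel functions. In Chapter~\ref{ball} we find the sign of the bending moment on a ball and identify the fundamental mode. Theorems~\ref{thmH} and~\ref{thmS} are proved in Chapter~\ref{mainproof}, and Corollary~\ref{corH} and Theorem~\ref{thmF} in Chapter~\ref{small}. Chapter~\ref{future} lists open questions, and the Appendix contains some computations.

\subsection*{Brief history}
Szeg\H o \cite{S54} proved that the disk maximizes the first nonzero free membrane eigenvalue among simply connected plane domains of given area. Weinberger \cite{W56} treated all Euclidean domains. He continued the modes of the ball to the whole space, centered them by a fixed point argument, and compared radial integrands. His method was carried over to hyperbolic space and the hemisphere by Chavel \cite{Chavel} and by Ashbaugh and Benguria \cite{AB95}.

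Chasman \cite{thesis,C11} proved \eqref{iso} for flat plates with $\tau>0$ and $\sigma=0$. The last chapter of \cite{thesis} proposes three further problems: nonzero Poisson ratio, the harmonic mean of the low eigenvalues, and spaces of constant curvature. For flat plates, the first was treated for a range of parameters in \cite{C16}, and the second is the subject of \cite{HM}. We know of no earlier sharp result on the third. Colbois and Provenzano \cite{CP} obtained geometric bounds for free plates on manifolds, and Krist\'aly \cite{K20} studied the isoperimetric problem for clamped plates in nonpositive curvature.

We use Weinberger's scheme, together with three ideas from Chasman's proof: factoring the equation on the ball, continuing the radial part as a $C^2$ function, and asking only for partial monotonicity of the integrand. Her verification of that monotonicity uses the positivity of $\tau$ and estimates for Bessel series. We replace it by a comparison of first order differential equations, which uses only the sign of the bending moment.

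\chapter{The spectrum}\label{spectrum}

\section*{Existence of the spectrum}
Since $\sigma<1$, the numerator of \eqref{RQ} plus $\int_\Omega u^2$ is equivalent to the square of the $H^2$ norm. The embedding of $H^2(\Omega)$ in $L^2(\Omega)$ is compact, so the spectrum is discrete. If $Q[u]=0$ then $D^2u=0$, and Bochner's formula gives $nK|Du|^2=0$. Hence only the constants have eigenvalue zero, and
\[
0<\omega_1(\Omega)=\min\Big\{Q[u]:0\ne u\in H^2(\Omega),\ \int_\Omega u\,dx=0\Big\}.
\]

\section*{Separation of variables}
In polar coordinates the metric is $dr^2+s^2d\theta^2$, where $s=\sinh r$ or $s=\sin r$. Put $c=s'$ and $H=nc/s$. Then
\[
c^2+Ks^2=1,\qquad sc'=c^2-1,\qquad (c/s)'=-1/s^2 .
\]
Let $Y_l$ be a normalized spherical harmonic of order $l$, and let $k=l(l+n-1)$. Thus $k=n$ when $l=1$, and $k\ge2d$ when $l\ge2$. We have $\Delta(RY_l)=(L_lR)Y_l$, where
\[
L_lR=R''+HR'-kR/s^2 .
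\]
For $u=R(r)Y_l$ on a ball or shell, the integrals of $u^2$, $|Du|^2$ and $|D^2u|^2$ are
\[
\cM=\int R^2s^n\,dr,\quad
\cG=\int\Big(R'^2+\frac{kR^2}{s^2}\Big)s^n\,dr,\quad
\cH=\int\Big(R''^2+\frac{\Phi_k(sR',R)}{s^4}\Big)s^n\,dr,
\]
where, by Fact~\ref{hessian},
\begin{equation}\label{Phi}
\Phi_k(P,R)=\frac{(ncP-kR)^2}{n}+2k(P-cR)^2+\frac{n-1}{n}\,k(k-n)R^2 .
\end{equation}
Orthogonal spherical harmonics do not interact in \eqref{RQ}. We may therefore take every eigenfunction of a ball or shell to have the form $RY_l$.

For $l=1$ we introduce the tangential curvature $T$ and the \emph{bending moment} $M$:
\[
T[R]=(cR/s)',\qquad M[R]=R''+n\sigma T[R].
\]
Note that $L_1R=R''+nT[R]$. We also write
\[
y=sR'/R,\qquad p=c-y,\qquad q=cy-1,
\]
so that $T[R]=Rq/s^2$. After completing the square in $R''$, the numerator of $Q[RY_1]$ becomes $\int N[R]\,s^n\,dr$, with
\begin{equation}\label{Ndef}
N[R]=M[R]^2+R^2g(r,y),\qquad
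g(r,y)=\nu\,\frac{2p^2+\beta q^2}{s^4}+\tau\,\frac{y^2+n}{s^2}.
\end{equation}
Here $R^2g$ is a quadratic form in $(R,R')$, so it makes sense where $R=0$ as well.

\section*{The natural boundary conditions on a ball}
Let $B_\rho$ be the ball of radius $\rho$. \emph{On the sphere we always take $\rho\le\pi/4$.} In both geometries, then, $s$ is increasing and $c^2\ge1/2$ on $[0,\rho]$. Define
\[
\ostar=\ostar(\rho)=\min_RQ[RY_1]\qquad\text{on }B_\rho .
\]
This number is a positive eigenvalue of $B_\rho$, and so $\omega_1(B_\rho)\le\ostar$. A minimizer $RY_1$ is smooth in the ball by elliptic regularity. It is smooth up to the boundary because $R$ solves a regular ordinary differential equation there.

Vary $R$ by a function $\phi$ and integrate by parts. The coefficients of $\phi'(\rho)$ and $\phi(\rho)$ must vanish, which gives
\begin{equation}\label{BC}
M[R]=0,\qquad 2M[R]'=\frac{\partial}{\partial R'}\big(R^2g\big)=sR\,g_y\qquad\text{at }r=\rho .
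\end{equation}

\chapter{Radial solutions}\label{radial}

\section*{Definitions and recurrence relations}
A solution of $L_lf=\lambda f$ is called \emph{regular} if $fY_l$ is smooth at the origin. The regular solutions are the multiples of one that behaves like $r^l$ as $r\to0$.

Let $f$ be the regular solution of $L_1f=\lambda f$ with $f'(0)=1$, and define
\[
f_2=f'-\frac cs f,\qquad f_3=f_2'-\frac{2c}{s}f_2 .
\]
Direct differentiation shows that $f_2$ is a regular solution of $L_2f_2=\lambda f_2$, and that
\begin{gather}
(s^{d}f_2)'=(\lambda+Kd)\,s^{d}f,\qquad
(s^{d+1}f_3)'=\big(\lambda+2K(d+1)\big)s^{d+1}f_2,\label{ladder}\\
T[f]=\frac csf_2-Kf,\qquad M[f]=\lambda f-\nu T[f]=\beta T[f]+f_2' .\label{TM}
\end{gather}
Differentiating the equation for $f$ gives $f'''+Hf''=\lambda f'+2nf_2/s^2$. Differentiate once more, and use $L_1w=(w'+Hw)'$ and $M[f]=\sigma\lambda f+(1-\sigma)f''$. The result is
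\begin{equation}\label{LM}
L_1M[f]=\lambda M[f]+2\nu f_3/s^2 .
\end{equation}

\section*{Sign properties}
For $l\ge1$, let $\mu_l=\min\cG/\cM$ be the lowest free membrane eigenvalue of $B_\rho$ with angular order $l$. Clearly $\mu_1\le\mu_2\le\cdots$.

\begin{lemma}\label{increasing}
Let $l\ge1$ and $\lambda>-\mu_l$. The regular solution $f\sim r^l$ of $L_lf=\lambda f$ has $f'>0$ on $(0,\rho]$.
\end{lemma}
\begin{proof}
Suppose $r_0\le\rho$ is the first positive zero of $f'$. Then $f''(r_0)\le0$, and so $k/s^2\le-\lambda$ on $[r_0,\rho]$. The function equal to $f$ up to $r_0$ and constant afterwards has $\cG/\cM\le-\lambda<\mu_l$, which is impossible.
\end{proof}

\begin{lemma}\label{signs}
Let $f$ be the regular solution of $L_1f=\lambda f$ with $f'(0)=1$, where $\lambda\ne0$ and $\lambda>-\mu_1$. If $K\lambda<0$, assume that $|\lambda|>\nu$. Then the following hold on $(0,\rho]$.
\begin{enumerate}
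\item[(i)] $M[f]$ has the strict sign of $\lambda$.
\item[(ii)] If $K\lambda>0$, then $f_3>0$.
\item[(iii)] $\lambda M[f]+2\nu f_3/s^2\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varepsilon$ be the sign of $\lambda$. By Lemma~\ref{increasing}, $f$ is positive and increasing. By \eqref{ladder}, $f_2$ has the sign of $\lambda+Kd$, and $f_3$ has the sign of $(\lambda+Kd)(\lambda+2K(d+1))$. This proves (ii).

For (i), suppose first that $\varepsilon f_2\ge0$. Lemma~\ref{increasing} with $l=2$ gives $\varepsilon f_2'\ge0$. We use the two formulas for $M$ in \eqref{TM}. Where $\varepsilon T>0$ we have $\varepsilon M\ge\beta\varepsilon T>0$, and where $\varepsilon T\le0$ we have $\varepsilon M\ge|\lambda|f>0$. Suppose instead that $\varepsilon f_2<0$. Then $K=-\varepsilon$, so $\varepsilon T<f$ and $\varepsilon M>(|\lambda|-\nu)f>0$.

Part (iii) follows from (i) unless $f_3<0$, which happens only when $K=-\varepsilon$ and $d<|\lambda|<2d+2$. In that case $\varepsilon f_2>0$, and so $\varepsilon M\ge\beta\varepsilon T\ge f$. Integrate the two relations \eqref{ladder}, using the monotonicity of $f$ and the bound $\int_0^rs^m\le\sqrt2\,s^{m+1}/(m+1)$. We find
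\[
\frac{|f_3|}{s^2}\le\frac{2(|\lambda|-d)(2d+2-|\lambda|)}{(d+1)(d+3)}\,f\le\frac{(d+2)^2}{2(d+1)(d+3)}\,f .
\]
Since $\nu\le d-1$ and $(d-1)(d+2)^2\le d(d+1)(d+3)$, it follows that $2\nu|f_3|/s^2\le df\le\lambda M$.
\end{proof}

\section*{The harmonic solution}
Let $v$ be the regular solution of $L_1v=0$ with $v'(0)=1$. In this section $y$, $p$ and $q$ are formed from $v$. Thus $y>0$, $y(0)=1$ and $sy'=yp-nq$. Denote the quotients $\cG/\cM$ and $\cH/\cM$ of $vY_1$ on $B_\rho$ by $\mu_v$ and $\eta_v$. Because $vY_1$ is harmonic,
\begin{equation}\label{vtest}
\ostar\le(1-\sigma)\eta_v+\tau\mu_v .
\end{equation}

\begin{lemma}\label{harmonic}
On $(0,\rho]$, the function $y$ lies between $1$ and $1/c$. In hyperbolic space,
\[
\eta_v=\mu_v\,\frac{npq}{s^2y}\Big|_{r=\rho}\le2\mu_v .
\]
On the sphere, $\eta_v\le n(n+5)$.
\end{lemma}
\begin{proof}
The equation for $y$ can be written in either of the forms
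\[
s(y-1)'+\big((n-1)c+y+1\big)(y-1)=(n-1)(1-c),
\]
\[
sq'+\Big(nc+\frac2c-y-2p\Big)q=\frac{2(c^2-1)}{c}.
\]
Fact~\ref{linear} now gives the first assertion.

Suppose $K=-1$. Integration by parts gives $\cG=s^{n-1}v^2y$, and Fact~\ref{bochner} gives $\cH=ns^{n-3}v^2pq$, with the right sides evaluated at $\rho$. The formula for $\eta_v$ follows. Next, $0\le p\le c-1/c\le s$. The function $w=2/n-q/(sy)$ is bounded near zero and satisfies
\[
sw'+\frac ny\,w=\frac{2(s-p)}{sy}\ge0 .
\]
So $w\ge0$ by Fact~\ref{linear}, and therefore $npq\le2s^2y$.

Suppose $K=1$. Then $|p|\le s^2/c$ and $|q|\le s^2$. Since $v''=-nvq/s^2$, the density in $\cH$ is $nv^2\big(2p^2+(n+1)q^2\big)/s^4$, which is at most $n(n+5)v^2$.
\end{proof}

Put $\alpha=v'/v=y/s$ and $m(r)=(v^2s^n)^{-1}\int_0^rv^2s^n$. Then
\begin{equation}\label{am}
\alpha'+H\alpha=\frac n{s^2}-\alpha^2,\qquad m'+Hm=1-2\alpha m .
\end{equation}
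The ratio $\alpha/m$ is the mean of $(y^2+n)/s^2$ over $(0,r)$ with weight $v^2s^n$. The function being averaged has derivative $-2(y^3+nyq+nc)/s^3$, which is negative because $yq\ge-1/(4c)$. So $\alpha/m$ decreases, and its value at $\rho$ is $\mu_v$. That is,
\begin{equation}\label{zrange}
0<\mu_vm\le\alpha\quad\text{on }(0,\rho],\qquad\text{with equality at }\rho .
\end{equation}

\chapter{The geodesic ball}\label{ball}

\section*{Factoring the eigenfunction equation}
\begin{prop}\label{moment}
Let $RY_1$ be an eigenfunction of $B_\rho$ with eigenvalue $\ostar$. After a change of sign if necessary,
\[
R>0\ \text{ and }\ R'>0\ \text{ on }(0,\rho],\qquad M[R]<0\ \text{ on }(0,\rho),\qquad g_y\big(\rho,y(\rho)\big)\ge0,
\]
where $y=sR'/R$.
\end{prop}
\begin{proof}
Define $a,b>0$ by $ab=\ostar$ and $b-a=\tau-K\nu$. Equation \eqref{maineq} becomes $(\Delta+a)(\Delta-b)u=0$. We have
\[
(a+b)u=(b-\Delta)u+(\Delta+a)u,
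\]
and both terms on the right are smooth. Hence $R$ is a linear combination of the regular solutions $j$ and $i$ of
\[
L_1j=-aj,\qquad L_1i=bi,\qquad j'(0)=i'(0)=1 .
\]

We check that Lemma~\ref{signs} applies to both. The number $a$ is the only positive root of the polynomial $P(x)=x^2+(\tau-K\nu)x-\ostar$. Use the membrane mode belonging to $\mu_1$ as a trial function for $\ostar$. Its derivative vanishes at $\rho$, so Fact~\ref{bochner} gives $P(\mu_1)>0$. Therefore $a<\mu_1$. If $K=-1$, then $b=a+\tau+\nu>\nu$. If $K=1$, then $\ostar>\tau\mu_1\ge\tau n$, so that $P(\nu)<0$ and $a>\nu$.

Thus $j$ and $i$ are positive with positive derivatives, and $M[j]<0<M[i]$. The first condition in \eqref{BC} forces their coefficients to have the same strict sign. We may take $R=j+\gamma i$ with $\gamma>0$, and then $R$ and $R'$ are positive.

Write $M=M[R]$. By \eqref{LM} and Lemma~\ref{signs},
\begin{align*}
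(L_1+a)M&=\gamma\Big((a+b)M[i]+\frac{2\nu i_3}{s^2}\Big)+\frac{2\nu j_3}{s^2}>0&&\text{if }K=-1,\\
(L_1-b)M&=\Big(-(a+b)M[j]+\frac{2\nu j_3}{s^2}\Big)+\frac{2\nu\gamma i_3}{s^2}>0&&\text{if }K=1 .
\end{align*}
Let $f=j$ in the first case and $f=i$ in the second. The Wronskian $s^n(M'f-Mf')$ vanishes at the origin and has positive derivative. So $M/f$ is strictly increasing. It vanishes at $\rho$, and hence $M<0$ on $(0,\rho)$ and $M'(\rho)\ge0$. The second condition in \eqref{BC} gives $g_y\ge0$.
\end{proof}

\section*{The fundamental mode of the ball}
\begin{thm}\label{thmB}
We have $\omega_1(B_\rho)=\ostar$ in each of the following cases:
\begin{enumerate}
\item[(a)] $K=-1$ and $\tau\ge2(1-\sigma)$;
\item[(b)] $K=-1$, $\tau\ge0$, and either $d=2$ or $d\ge6$;
\item[(c)] $K=1$, $\tau\ge0$ and $\rho\le\pi/4$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $u=RY_l$ be a nonconstant eigenfunction with $l\ne1$. We must show that $Q[u]\ge\ostar$. Put $\kappa=2$ in hyperbolic space and $\kappa=1$ on the sphere. Part~1 proves that
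\begin{equation}\label{gradbound}
\cG\ge\kappa\mu_v\cM
\end{equation}
in all dimensions. In case (a) this is enough, since by Lemma~\ref{harmonic} and \eqref{vtest},
\[
Q[u]\ge2\tau\mu_v\ge\tau\mu_v+2(1-\sigma)\mu_v\ge\ostar .
\]
Parts 2--5 prove that
\begin{equation}\label{hessbound}
\cH\ge\eta_v\cM
\end{equation}
in cases (b) and (c). The theorem then follows from \eqref{gradbound}, \eqref{hessbound} and \eqref{vtest}.

\emph{[Part 1: the gradient.]} Let $l\ge2$. Put $z=\mu_vm/\alpha$ and $F=\kappa\alpha(1-z)$. By \eqref{zrange}, $0\le z\le1$ and $F(\rho)=0$. By \eqref{am},
\[
\frac k{s^2}-F'-HF-F^2=\kappa\mu_v+\frac{k-\kappa n}{s^2}+\alpha^2\big[\kappa-2\kappa z-\kappa^2(1-z)^2\big].
\]
The bracket is at least $-\kappa$ for both values of $\kappa$. Lemma~\ref{harmonic} gives $\kappa s^2\alpha^2\le2$, and $k-\kappa n\ge2$. So the whole expression is at least $\kappa\mu_v$, and Fact~\ref{flux} yields \eqref{gradbound}. The argument applies equally to membrane modes, and so $\mu_2\ge\kappa\mu_v$.

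Let $l=0$. Then $u$ has mean zero, so $\cG\ge\mu\cM$, where $\mu$ is the first positive radial eigenvalue of the free membrane. The derivative $f$ of the corresponding mode is a regular solution of $L_1f=-\mu f$, with $f(\rho)=0$ and $f'(\rho)\ne0$. At $\rho$ we have $f_2=f'$ and $f_2'=-d(c/s)f'$. Hence $f_2f_2'<0$ there, and integration by parts shows that $f_2Y_2$ has membrane quotient less than $\mu$. Thus $\mu>\mu_2$, and \eqref{gradbound} holds.

\emph{[Part 2: radial modes.]} For $l=0$, formula \eqref{Phi} and $c\ge s$ give $\cH\ge n\cG\ge n\mu_2\cM$. In hyperbolic space $n\mu_2\ge2\mu_v\ge\eta_v$. On the sphere $\mu_2\ge2d/s(\rho)^2\ge4d$, and $4nd\ge n(n+5)\ge\eta_v$. From now on let $l\ge2$.

\emph{[Part 3: the sphere.]} We have $(k-nc^2)R=(kR-ncP)+nc(P-cR)$. Since $c\le1$ and $k\ge2n$, the Cauchy--Schwarz inequality shows that the first two terms of \eqref{Phi} add up to at least $4(k-n)^2R^2/(5n)$. Including the third term,
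\begin{equation}\label{Philower}
\Phi_k(P,R)\ge\tfrac45(k-n)^2R^2\ge\tfrac45(n+2)^2R^2 .
\end{equation}
As $s^4\le1/4$, we obtain $\cH\ge3(n+2)^2\cM\ge\eta_v\cM$.

\emph{[Part 4: hyperbolic space, $d\ge6$.]} Expanding \eqref{Phi},
\[
\Phi_k(P,R)-s^2(P^2+kR^2)=\big((n-1)c^2+2k+1\big)P^2-6kcPR+k(k-n+2+c^2)R^2 .
\]
For $n\ge5$ and $k\ge2n+2$ we have $(n-1)(k-n+2)\ge3k$. By Cauchy--Schwarz,
\[
\big((n-1)c^2+2k\big)\big(k-n+2+c^2\big)\ge\big(\sqrt{3k}+\sqrt{2k}\big)^2c^2>9kc^2 .
\]
So the quadratic form is nonnegative, and $\cH\ge\cG\ge2\mu_v\cM\ge\eta_v\cM$.

\emph{[Part 5: the hyperbolic plane.]} Here $n=1$ and $k=l^2$. With $t=\tanh(r/2)$ we have $t'=t/s$ and $L_lt^l=0$. In particular $\alpha=1/s$. Outside of integrals, all functions in the displays below are evaluated at $\rho$. Lemma~\ref{harmonic} gives
\[
\eta_v=\mu_v(c-1)^2/s^2\le\mu_v .
\]
Put $h=L_lR$ and $Z=sR'-lR$. Fact~\ref{bochner} becomes
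\begin{equation}\label{plane1}
\cH=\int_0^\rho h^2s\,dr+\cG-\frac{cZ^2+2l(c-l)RZ+2l^2(c-l)R^2}{s^2}.
\end{equation}
Green's formula gives $t^lZ=\int_0^\rho ht^ls\,dr$. Also $\int_0^\rho t^{2l}s\,dr\le t^{2l}s^2/(c+2l+1)$, because comparing derivatives reduces this to $(c-1)(c+2l+1)\ge s^2$. Therefore
\begin{equation}\label{plane2}
\int_0^\rho h^2s\,dr\ge\frac{(c+2l+1)Z^2}{s^2}.
\end{equation}

Next take $F=l/s-\eta_vm$ in Fact~\ref{flux}. On $(0,\rho]$ we have $\eta_vm\le1/s$ by \eqref{zrange}. By \eqref{am}, the function $k/s^2-F'-HF-F^2$ equals $\eta_v+\eta_vm\big(2(l-1)/s-\eta_vm\big)$, which is at least $\eta_v$. Since $\mu_vsm=1$ at $\rho$, we get
\begin{equation}\label{plane3}
\cG-\eta_v\cM\ge\Big(l-\frac{(c-1)^2}{s^2}\Big)R^2 .
\end{equation}
Combine \eqref{plane1}--\eqref{plane3} and minimize over $Z$:
\begin{align*}
s^2(\cH-\eta_v\cM)&\ge(2l+1)Z^2-2l(c-l)RZ+\big[l(c-l)^2+l(l^2-1)-(c-1)^2\big]R^2\\
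&\ge\Big[\frac{l(l+1)}{2l+1}(c-l)^2+\frac{l(l+1)}{l-1}(l-1)^2-(c-1)^2\Big]R^2 .
\end{align*}
By Cauchy--Schwarz, the first two terms in the last bracket add up to at least $\frac{l+1}{3}(c-1)^2$. Since $l\ge2$, this proves \eqref{hessbound}.
\end{proof}

\chapter{Proof of the isoperimetric inequalities}\label{mainproof}

Let $\rho$ be the radius of $\Ostar$. Theorems~\ref{thmH} and~\ref{thmS} will follow from Theorem~\ref{thmB} and the next result.

\begin{prop}\label{compare}
Let $\Omega$ be any region in $\HH$, with $d\ge2$ and $\tau\ge0$, or let $\Omega\subset\Sph$ and $\tau$ satisfy the hypotheses of Theorem~\ref{thmS}. Then $\omega_1(\Omega)\le\ostar(\rho)$, and equality is possible only if $\Omega$ is a geodesic ball.
\end{prop}

Let $I=(0,\infty)$ in hyperbolic space and $I=(0,\delta]$ on the sphere. In the spherical case $\rho\le\delta/2<\pi/4$, so Chapter~\ref{ball} applies. The proof has four steps:
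\begin{itemize}
\item monotonicity of $g$ along profiles with zero bending moment;
\item construction of the trial functions;
\item partial monotonicity of the integrand;
\item rearrangement.
\end{itemize}

For any positive function $R$, the quantity $y=sR'/R$ satisfies
\begin{equation}\label{yeq}
sy'=yp-n\sigma q+s^2M[R]/R .
\end{equation}
Profiles with zero bending moment therefore correspond to solutions of
\begin{equation}\label{flow}
sy'=y(c-y)-n\sigma(cy-1).
\end{equation}
The right side of \eqref{flow} is nonnegative at $y=0$ and negative for large $y$. So a solution that is positive at one point of $I$ exists and stays positive at all later points of $I$.

\begin{lemma}[Zero bending moment]\label{flowlemma}
If $y$ is a positive solution of \eqref{flow} on a subinterval of $I$, then $g(r,y(r))$ is nonincreasing.
\end{lemma}
\begin{proof}
Fact~\ref{gderiv} gives
\[
-\frac{s^5}{2}\,\frac{d}{dr}g(r,y(r))=\nu A+\tau s^2B,
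\]
where
\[
A=2(c+y)p^2-4\beta pq+\beta\big(y+(\beta-1)c\big)q^2,\qquad B=y^3+n\sigma yq+nc .
\]
Since $yq\ge-1/(4c)$, we have $B\ge n(4c^2-\sigma)/(4c)>0$. If $pq\le0$, then $A\ge0$ and we are done. So assume $pq>0$, which means that $y$ lies between $c$ and $1/c$. Regard $A$ as a quadratic polynomial in $\beta$ and minimize it:
\begin{equation}\label{Alower}
A=\beta^2cq^2-\beta pq(q+4)+2(c+y)p^2\ge\frac{p^2}{4c}\big(8(c^2-1)-q^2\big).
\end{equation}

Suppose $K=-1$. If $y\le1$, then $0<q\le c-1$, and \eqref{Alower} gives $A\ge0$. If $y\ge1$, the definition of $A$ gives $A\ge(2p-\beta q)^2\ge0$.

Suppose $K=1$. Then $|p|\le s^2/c$ and $|q|\le s^2\le s$, so \eqref{Alower} gives $A\ge-9s^6/(4c^3)$. Hence $\nu A+\tau s^2B\ge0$ provided that
\[
\tau\ge\frac{9(1-\sigma)s^4}{c^2(4c^2-\sigma)}.
\]
The right side increases with $r$, so \eqref{threshold} ensures this on all of $I$.
\end{proof}

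Let $R$ be the function from Proposition~\ref{moment}. Continue it past $\rho$ by solving $M[R]=0$, with $R$ and $R'$ continuous at $\rho$. By \eqref{BC}, the continued function is $C^2$. Beyond $\rho$, the function $y=sR'/R$ is a positive solution of \eqref{flow}. Thus $R$ is positive and strictly increasing on $I$.

\begin{lemma}[Trial functions]\label{trial}
The origin of the polar coordinates can be chosen so that $r\in I\cup\{0\}$ on $\Omega$ and
\[
\omega_1(\Omega)\int_\Omega R^2\,dx\le\int_\Omega N[R]\,dx .
\]
\end{lemma}
\begin{proof}
Let $\theta(x)=(\theta_1,\dots,\theta_d)$ be the unit vector at the origin $o$ that points toward $x$. The function
\[
o\longmapsto\int_\Omega\int_0^{\operatorname{dist}(o,x)}R(r)\,dr\,dx
\]
has gradient $-\int_\Omega R\theta\,dx$. In hyperbolic space it tends to infinity with $o$, and so it has a minimum. On the sphere we minimize it over the closed cap of radius $\delta/2$ that contains $\Omega$. That cap is convex, so $\int_\Omega R\theta\,dx$ points strictly inward when $o$ is on its boundary. The minimum is therefore interior.

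At the minimum point, the functions $u_\ell=R\theta_\ell$, $\ell=1,\dots,d$, lie in $H^2(\Omega)$ and have mean zero. Hence $\omega_1(\Omega)\le Q[u_\ell]$. Clear the denominators and sum over $\ell$. We have $\sum u_\ell^2=R^2$. The sum of the energy densities is invariant under rotations, so it equals its own spherical mean, which is $N[R]$.
\end{proof}

\begin{lemma}[Partial monotonicity]\label{partial}
The function $\Psi=\ostar R^2-N[R]$ satisfies
\[
\Psi(r)<\Psi(\rho)\quad\text{for }0<r<\rho,\qquad
\Psi(r)>\Psi(\rho)\quad\text{for }r\in I,\ r>\rho .
\]
Moreover $\Psi(\rho)>0$.
\end{lemma}
\begin{proof}
Let $y=sR'/R$ and $g_\rho=g(\rho,y(\rho))$. For $r\ge\rho$ the bending moment vanishes, and Lemma~\ref{flowlemma} gives $N[R]\le g_\rho R^2$, with equality at $\rho$.

Now fix $r_0<\rho$, and let $\tilde y$ solve \eqref{flow} with $\tilde y(r_0)=y(r_0)$. Because $M[R]\le0$, equation \eqref{yeq} makes $y$ a subsolution of \eqref{flow}. Hence $\tilde y(\rho)\ge y(\rho)$. The function $g(\rho,\cdot)$ is convex, and its derivative at $y(\rho)$ is nonnegative by Proposition~\ref{moment}. Using Lemma~\ref{flowlemma} again,
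\[
g(r_0,y(r_0))\ge g(\rho,\tilde y(\rho))\ge g_\rho .
\]
Since $M[R]^2>0$, we conclude that $N[R]>g_\rho R^2$ on $(0,\rho)$.

Integrating this inequality over $B_\rho$ shows that $\ostar>g_\rho$. So $(\ostar-g_\rho)R^2$ is positive and strictly increasing. The function $\Psi$ lies below it for $r<\rho$, equals it at $\rho$, and lies on or above it for $r>\rho$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{compare}]
Center $\Ostar$ at the origin given by Lemma~\ref{trial}. Since $Q[RY_1]=\ostar$ on the ball, $\int_{\Ostar}\Psi\,dx=0$. The sets $\Omega\setminus\Ostar$ and $\Ostar\setminus\Omega$ have equal volume, and so
\[
\int_\Omega\Psi\,dx=\int_{\Omega\setminus\Ostar}\big(\Psi-\Psi(\rho)\big)\,dx+\int_{\Ostar\setminus\Omega}\big(\Psi(\rho)-\Psi\big)\,dx\ge0
\]
by Lemma~\ref{partial}. Lemma~\ref{trial} now gives $\omega_1(\Omega)\le\ostar$. If equality holds, then both sets have measure zero. As $\Omega$ is Lipschitz, it equals $\Ostar$.
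\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmH} and~\ref{thmS}]
Under the hypotheses of either theorem, $\ostar=\omega_1(\Ostar)$ by Theorem~\ref{thmB}. Proposition~\ref{compare} gives the inequality and the case of equality.
\end{proof}

\chapter{Small tension}\label{small}

We now look at the bending energy of a tilt. From $cp+q=-Ks^2$ and the Cauchy--Schwarz inequality, $s^4\le(c^2/2+1/\beta)(2p^2+\beta q^2)$. Hence every radial function satisfies
\begin{equation}\label{floor}
N[R]\ge G(r)R^2,\qquad G(r)=\frac{2\nu\beta}{2+\beta c^2}.
\end{equation}
The function $G$ decreases in hyperbolic space and increases on the hemisphere. This is why the two geometries behave differently.

\begin{lemma}\label{smallball}
There is a constant $C=C(d,\sigma)$ such that, for all small $\rho$,
\[
\ostar(\rho)\le G(0)+C\rho^2+C\tau/\rho^2 .
\]
\end{lemma}
\begin{proof}
Take the trial function $RY_1$ with $R=r+\dfrac{(\beta-1)K}{3(\beta+2)}\,r^3$. Taylor expansion gives
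\[
\frac{Rq}{s^2}=-\frac{2Kr}{\beta+2}+O(r^3),\qquad
\frac{Rp}{s^2}=-\frac{\beta Kr}{\beta+2}+O(r^3),\qquad M[R]=O(r^3).
\]
By \eqref{Ndef}, $N[R]\le(G(0)+Cr^2)R^2+C\tau$. Now integrate over $B_\rho$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corH}]
If $\rho'>\rho$, Lemma~\ref{partial} gives $\int_{B_{\rho'}}\Psi\,dx>0$, and so $\ostar(\rho')<\ostar(\rho)$. When $\tau=0$, inequality \eqref{floor} and Lemma~\ref{smallball} show that $\ostar(\rho)\to G(0)$ as $\rho\to0$. Thus Proposition~\ref{compare} gives $\omega_1(\Omega)\le\ostar(\rho)<G(0)$. Sharpness follows from Theorem~\ref{thmB}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmF}]
All constants below are positive and depend only on $d$ and $\sigma$. Let $\Omega$ be the shell $r_0<r<\delta/2$ having the volume of the cap $B_{\varepsilon\delta}$. If $\varepsilon$ is small, then $r_0\ge\delta/4$. Consider a nonconstant eigenfunction $u=RY_l$ of $\Omega$.

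If $l=1$, then \eqref{floor} gives $Q[u]\ge G(\delta/4)\ge G(0)+c_1\delta^2$. If $l\ge2$, then \eqref{Philower} gives $Q[u]\ge c_2\delta^{-4}$. If $l=0$, then $\cH\ge n\cot^2(\delta/2)\,\cG$. In this last case $u$ has mean zero, and the weight $s^n$ varies by a factor of at most $2^n$ across the shell. The Poincar\'e inequality on an interval gives $\cG\ge c_3\delta^{-2}\cM$, and so $Q[u]\ge c_4\delta^{-4}$.

For small $\delta$ we conclude that
\[
\omega_1(\Omega)\ge G(0)+c_1\delta^2 .
\]
On the other hand, Lemma~\ref{smallball} gives
\[
\omega_1(\Ostar)\le G(0)+C\varepsilon^2\delta^2+\frac{C\tau}{\varepsilon^2\delta^2}.
\]
Fix $\varepsilon$ with $C\varepsilon^2<c_1/2$, and then take $c_0$ so small that $Cc_0<c_1\varepsilon^2/2$.
\end{proof}

\chapter{Future directions}\label{future}

\section*{The remaining hyperbolic dimensions}
The hypothesis on $\tau$ for $d=3,4,5$ is used only in Theorem~\ref{thmB}. To remove it, one need only prove the one-dimensional inequality \eqref{hessbound} for $l\ge2$ in those dimensions. We expect that inequality to be true.

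\section*{Large spherical plates}
Suppose the tension is large. Is the cap maximal among all regions of a hemisphere, as it is for membranes \cite{AB95}? The membrane trial function is reflected across the equator. The plate profile has positive slope at the edge of the cap, so the same reflection would create a corner.

\section*{Flat plates without tension}
In Euclidean space the tilting modes have eigenvalue zero when $\tau=0$. The first positive eigenvalue then belongs to a different mode, and trial functions must be orthogonal to all linear functions. The centering argument of Lemma~\ref{trial} does not supply that many conditions, and our results do not address this problem.

\appendix
\chapter{Calculus facts}

\begin{fact}\label{hessian}
For $u=RY_l$, the integral of $|D^2u|^2$ over the unit sphere of directions is $R''^2+\Phi_k(sR',R)/s^4$.
\end{fact}
\begin{proof}
Let $\nabla$ denote differentiation on the unit sphere. In an orthonormal frame the radial, mixed and tangential blocks of the Hessian are
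\[
R''Y_l,\qquad (R/s)'\,\nabla Y_l,\qquad \frac csR'Y_l\,\mathrm{Id}+\frac R{s^2}\nabla^2Y_l .
\]
We have $\int|\nabla Y_l|^2=k$ and $\int|\nabla^2Y_l|^2=k(k-n+1)$. Squaring and integrating gives
\[
\Phi_k(P,R)=nc^2P^2-2kcPR+k(k-n+1)R^2+2k(P-cR)^2,
\]
which is \eqref{Phi}.
\end{proof}

The next fact is Reilly's formula \cite{R77} on a ball.

\begin{fact}\label{bochner}
If $RY_l$ is smooth on the closed ball $B_\rho$, then
\[
\cH=\int_0^\rho(L_lR)^2s^n\,dr-nK\cG-s^{n-3}\big(ncs^2R'^2-2ksRR'+kcR^2\big)\Big|_{r=\rho}.
\]
\end{fact}
\begin{proof}
Both sides tend to zero with $\rho$. They have the same derivative in $\rho$, by Fact~\ref{hessian} and $c^2+Ks^2=1$.
\end{proof}

The following inequality is a form of the classical ground state substitution.

\begin{fact}\label{flux}
Let $RY_l$ be smooth, with $l\ge1$. Let $F\in C^1(0,\rho]$, with $F=O(1/r)$ and $F'=O(1/r^2)$ as $r\to0$. Then
\[
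\cG\ge s^nFR^2\Big|_{r=\rho}+\int_0^\rho\Big(\frac k{s^2}-F'-HF-F^2\Big)R^2s^n\,dr .
\]
\end{fact}
\begin{proof}
Expand $\int_0^\rho(R'-FR)^2s^n\,dr\ge0$ and integrate the cross term by parts. The origin contributes nothing, because $R=O(r)$.
\end{proof}

\begin{fact}\label{linear}
Suppose that $w$ is bounded near $0$ and that $sw'+Pw\ge0$ on $(0,\rho]$, where $P$ is continuous on $[0,\rho]$ and $P(0)>0$. Then $w\ge0$.
\end{fact}
\begin{proof}
The function $w(r)\exp\big(-\int_r^\rho P/s\big)$ is nondecreasing and tends to zero as $r\to0$.
\end{proof}

\begin{fact}\label{gderiv}
If $y$ solves \eqref{flow}, then
\begin{align*}
\frac{s^5}{2}\Big(\frac{2p^2+\beta q^2}{s^4}\Big)'&=-2(c+y)p^2+4\beta pq-\beta\big(y+(\beta-1)c\big)q^2,\\
\frac{s^3}{2}\Big(\frac{y^2+n}{s^2}\Big)'&=-y^3-n\sigma yq-nc .
\end{align*}
\end{fact}
\begin{proof}
We have $sy'=yp-(\beta-1)q$ and $sc'=cp+q$. Therefore
\[
sp'=p^2+\beta q,\qquad sq'=2p(q+1)+yq-(\beta-1)cq .
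\]
The first left side equals $2p\,sp'+\beta q\,sq'-2c(2p^2+\beta q^2)$, and the second equals $y\,sy'-c(y^2+n)$. Substitute, and simplify using $p=c-y$.
\end{proof}

\end{document}
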